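\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title{Finite Groups in the Join of Two Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The join $\A\vee\B$ of two group varieties consists of the sections of direct products $A\times B$, where $A\in\A$ and $B\in\B$. Problem 8.22 of the Kourovka Notebook asks whether, for a finite group in the join, the groups $A$ and $B$ can be chosen finite.

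We answer the question in the negative: there are two finitely based soluble varieties which have the same finite groups and whose join contains a finite $2$-group lying in neither of them. We also construct two finitely based pseudovarieties of finite groups whose join has undecidable membership problem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{join} $\A\vee\B$ of two varieties of groups is the smallest variety containing both. Its laws are the laws common to $\A$ and $\B$. Its members are the sections, that is, quotients of subgroups, of the groups $A\times B$ with $A\in\A$ and $B\in\B$ (see \cite{neumann} for generalities on varieties). A \emph{pseudovariety} of groups is a class of finite groups closed under taking sections and finite direct products. The finite groups in a variety $\A$ form a pseudovariety, which we denote by $\A_\fin$. The join $\A_\fin\vee\B_\fin$ of two such pseudovarieties consists of the sections of the groups $A\times B$ with $A\in\A$ and $B\in\B$ finite. Thus
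\begin{equation}\label{incl}
\A_\fin\vee\B_\fin\subseteq(\A\vee\B)_\fin .
\end{equation}

The question whether this is always an equality appeared in the Kourovka Notebook in 1982 \cite[Problem 8.22]{kour}.

\begin{problem}\label{prob}
Let $G$ be a (non-abelian) finite group contained in a join $\A\vee\B$ of two varieties of groups. Must there exist finite groups $A\in\A$ and $B\in\B$ such that $G$ is a section of $A\times B$?
\end{problem}

The problem has an algorithmic side. Suppose that $\A$ and $\B$ are \emph{finitely based}, that is, defined by finitely many laws. Then the left-hand side of \eqref{incl} is recursively enumerable, and so is the class of finite groups outside the right-hand side. Equality would therefore give an algorithm for membership in the join. For finite semigroups there is no such algorithm: Albert, Baldinger and Rhodes \cite{abr} found two finitely based pseudovarieties of semigroups with undecidable join. Later Auinger and Steinberg \cite{as} obtained further undecidable joins, among them the join of the pseudovariety of aperiodic monoids with a decidable pseudovariety of soluble groups satisfying no law. To our knowledge, no example was known in which both pseudovarieties consist of groups and are defined by finitely many laws.

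Our first result shows that the finite groups in a join are not determined by the finite groups in the two varieties.

\begin{theorem}\label{same}
There exist finitely based varieties $\A$ and $\B$ of soluble groups of derived length at most $6$ such that
\begin{enumerate}
\item $\A$ and $\B$ contain exactly the same periodic groups;
\item $\A\vee\B$ contains a non-abelian finite $2$-group which belongs to neither $\A$ nor $\B$.
\end{enumerate}
\end{theorem}

For these varieties every section of $A\times B$, with $A\in\A$ and $B\in\B$ finite, lies in $\A$. This gives the following corollary.

\begin{corollary}\label{answer}
Problem \ref{prob} has a negative answer.
\end{corollary}

Our second result shows that the algorithmic consequence fails as well, for both sides of \eqref{incl}. Finite groups are assumed to be given by their multiplication tables.

\begin{theorem}\label{undec}
There exist finitely based varieties $\A$ and $\B$ of soluble groups of derived length at most $6$ such that every class $\mathcal C$ of finite groups satisfying
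$$\A_\fin\vee\B_\fin\subseteq\mathcal C\subseteq(\A\vee\B)_\fin$$
has undecidable membership problem.
\end{theorem}

Since finitely many group laws are equivalent to a single one, we obtain

\begin{corollary}\label{pseudo}
There are two pseudovarieties of finite groups, each defined by one law, whose join has undecidable membership problem.
\end{corollary}

We do not claim that the bound $6$ is best possible. However, neither of the two varieties can be metabelian. Indeed, finitely generated metabelian groups are residually finite \cite{hall}, and we have the following elementary fact.

\begin{proposition}\label{positive}
If all finitely generated groups in $\B$ are residually finite, then \eqref{incl} is an equality for every variety $\A$.
\end{proposition}

Both theorems are deduced from Proposition \ref{main}. It provides a word whose values in a suitable soluble group reproduce any prescribed function $\Z^r\to\F_2$, in such a way that sums of functions correspond to sections of direct products. The closest earlier work is that of Kleiman \cite{kl82,kl83}, who used soluble groups with independently prescribed word values to construct, among other examples, a finitely based variety with unsolvable identity problem. Fourth powers in extensions of $2$-groups of class two were exploited by Bryant \cite{bryant} and Kleiman \cite{kl73} in connection with the finite basis problem. The calculation in Lemma \ref{fourth}, where an element is multiplied by an element of a normal subgroup and a power of the product is evaluated orbit by orbit, is also of a kind used in bounding the nonsoluble length of finite groups; see \cite[Lemma 2.3]{cs}. In the proof of Theorem \ref{undec} we use register machines and recursively inseparable sets, as Gurevich \cite{gur} did for finite semigroups, and we encode the instructions by linear substitutions in the manner of Conway \cite{conway}.

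\section{Preliminaries}

Groups act on the right, $[a,b]=a^{-1}b^{-1}ab$, and $D_m$ is the dihedral group of order $m$. Throughout this section $r$ is a fixed positive integer. We fix a power $M$ of $2$ such that $M>L^2+L$, where $L=2r+1$. Let $x_1,\dots,x_r$ and $y=(y_1,\dots,y_7)$ be variables, and define the words
$$\kappa=[y_1,y_2]^4,\qquad
\pi=\kappa\,\kappa^{y_3}\prod_{j=1}^r\kappa^{y_3^{2j+1}x_j^M},\qquad
\nu=[[y_4,y_5]^4,[y_6,y_7]],$$
$$u(x_1,\dots,x_r;y)=(\nu\pi)^4\pi^4.$$

A function $\varphi\colon\Z^r\to\F_2$ has \emph{period} $n\geq0$ if it factors through $(\Z/n\Z)^r$. In particular, every function has period $0$. We call $\varphi$ \emph{dyadic} if it has a period which is a power of $2$.

We say that a group $G$ \emph{realizes} $\varphi$ if there are a period $n$ of $\varphi$, an epimorphism $\rho\colon G\to\Z/n\Z$ and a map $\zeta\colon G^7\to G$, not identically equal to $1$, such that for all $g_1,\dots,g_r\in G$ and all $7$-tuples $y$ of elements of $G$
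$$u(g_1,\dots,g_r;y)=
\begin{cases}
\zeta(y)&\text{if }\varphi(\rho(g_1),\dots,\rho(g_r))=1,\\
1&\text{otherwise.}
\end{cases}$$

The rest of the section is devoted to the following proposition.

\begin{proposition}\label{main}
Given a function $\varphi\colon\Z^r\to\F_2$ and a period of $\varphi$ which is a power of $2$, one can effectively construct a non-abelian finite $2$-group $G_\varphi$ which realizes $\varphi$ and has the following property. Whenever $\varphi=\varphi_1+\varphi_2$, there are soluble groups $G_1,G_2$ of derived length at most $6$ such that $G_i$ realizes $\varphi_i$ and $G_\varphi$ is a section of $G_1\times G_2$. If $\varphi_1$ is dyadic, then $G_1$ and $G_2$ can be chosen finite.
\end{proposition}

We begin with a construction that will be used twice. Let a group $H$ act on a set $\Omega$ and, by automorphisms, on an elementary abelian $2$-group $U$. Let $\beta\colon\Omega\times\Omega\to U$ be a symmetric map such that
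$$\beta(\omega,\omega)=1,\qquad \beta(\omega h,\omega'h)=\beta(\omega,\omega')^h\quad(h\in H).$$
Denote by $N(\Omega,U,\beta)$ the group $N$ generated by $U$ and elements $a_\omega$, $\omega\in\Omega$, subject to the relations
$$[U,a_\omega]=1,\qquad a_\omega^2=1,\qquad [a_\omega,a_{\omega'}]=\beta(\omega,\omega').$$
Then $U$ embeds in $N$, and $N/U$ is elementary abelian with basis $\{a_\omega U\}$. To see this, order $\Omega$ linearly and note that the relations hold in the central extension of $\F_2\Omega$ by $U$ given by the bilinear cocycle which sends $(\omega,\omega')$ to $\beta(\omega,\omega')$ if $\omega>\omega'$ and to $1$ otherwise. The action of $H$ on $U$ extends to $N$ by the rule $a_\omega^h=a_{\omega h}$.

The \emph{support} of $b\in N$ is the finite set $S\subseteq\Omega$ such that $b\equiv\prod_{\omega\in S}a_\omega$ modulo $U$. Setting $\ell(b)=|S|\bmod 2$, we get an $H$-invariant homomorphism $\ell\colon N\to\F_2$.

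\begin{lemma}\label{fourth}
Suppose that $h\in H$ centralizes $U$ and $h^2=1$. If $b\in N$ has support $S$, then in $N\rtimes H$ we have
$$(bh)^4=\prod_{\omega\in S}\beta(\omega,\omega h).$$
\end{lemma}

\begin{proof}
The support of $(bh)^2=bb^h$ is the symmetric difference $T$ of $S$ and $Sh$. Hence $(bh)^4$ is the product of the elements $\beta(\omega,\omega')$ over all two-element subsets $\{\omega,\omega'\}$ of $T$. The set $T$ is $h$-invariant and contains no fixed point of $h$. Two distinct subsets interchanged by $h$ give equal factors, which cancel. What remains is the product over the subsets $\{\omega,\omega h\}\subseteq T$. These are precisely the orbits of $h$ of length $2$ that meet $S$ in one point. In the product in the statement every other orbit contributes trivially, and the formula follows.
\end{proof}

From now on $n$ is either $0$ or a power of $2$, possibly $1$. Put
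$$R_n=\F_2[t,t^{-1}]/(t^{Mn}-1).$$
This is the group algebra of $\Z/Mn\Z$. Let $K_n$ be the metabelian group of all maps $\omega\mapsto\omega t^a+e$ of $R_n$, where $a\in\Z/Mn\Z$ and $e\in R_n$. Let $U_n$ be the elementary abelian $2$-group with basis $\{z_f: 0\ne f\in R_n\}$, and put $z_0=1$. We let the map $\omega\mapsto\omega t^a+e$ act on $U_n$ by $z_f\mapsto z_{ft^a}$. Define
$$P_n=N(R_n,U_n,\beta),\quad\text{where }\beta(\omega,\omega')=z_{\omega+\omega'},$$
$$H_n=(P_n\times P_n)\rtimes(K_n\times C_2).$$
Here $K_n$ acts diagonally and $C_2$ interchanges the two factors. The group $H_n$ is non-abelian and soluble of derived length at most $4$. It is a finite $2$-group if $n\ne0$.

Let $\rho\colon H_n\to\Z/Mn\Z$ be the epimorphism which records the exponent $a$ of the component in $K_n$. Put $d_e=(z_e,z_e)\in P_n\times P_n$. The elements $d_e$ with $e\neq0$ form a basis of an elementary abelian subgroup, and
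\begin{equation}\label{conj}
d_e^{\,h}=d_{et^{\rho(h)}}\qquad(h\in H_n).
\end{equation}
If $m$ is a power of $2$ dividing $n$, then the natural map $R_n\to R_m$ respects all the defining relations and actions above, and so induces an epimorphism $H_n\to H_m$.

\begin{lemma}\label{kappa}
Every value of $\kappa$ in $H_n$ has the form $d_e$ with $e\in R_n$, and $d_{1+t}$ is such a value. The group $H_n$ satisfies the law $\nu\equiv1$.
\end{lemma}

\begin{proof}
Applying $\ell$ to both factors $P_n$ gives an epimorphism of $H_n$ onto $(C_2\wr C_2)\times K_n$. It follows that a commutator $g\in H_n$ has the form $(b_1,b_2)h$, where $\ell(b_1)=\ell(b_2)$ and $h\in K_n$ is the translation by some $e\in R_n$. Since $\beta(\omega,\omega h)=z_e$ for all $\omega$, Lemma \ref{fourth}, applied in each coordinate, yields $g^4=d_e^{\ell(b_1)}$.

The central involution of $C_2\wr C_2$ is a commutator, and so is the translation by $1+t$ in $K_n$. Hence we can choose $g$ with $\ell(b_1)=1$ and $e=1+t$. Finally, by \eqref{conj} all commutators centralize all $d_e$, which proves the last assertion.
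\end{proof}

For $e\in R_n$, $s\in\Z$ and $\xi=(\xi_1,\dots,\xi_r)\in\Z^r$ put
$$p(e,s,\xi)=d_e\,d_{et^s}\prod_{j=1}^r d_{et^{(2j+1)s+M\xi_j}}.$$
By \eqref{conj}, this is the value of $\pi$ in $H_n$ under any substitution for which $\kappa=d_e$, $\rho(y_3)=s$ and $\rho(x_j)=\xi_j$. Write $\bar e$ for the image of $e$ in $R_1$. We call the pair $(e,s)$ \emph{admissible} if $s\equiv1\pmod M$ and $\bar e=(1+t)t^i$ for some $i$.

\begin{lemma}\label{decode}
Let $(e,s)$ be admissible. Then $p(e,s,\xi)\neq1$. If
$$p(e',s',\xi')=p(e,s,\xi),$$
then $(e',s')$ is admissible and $\xi'-\xi\in n\Z^r$.
\end{lemma}

\begin{proof}
Let $\Lambda=\{0,1,3,5,\dots,L\}$. The elements $\bar et^i$, $i\in\Z/M\Z$, are nonzero and distinct. The $r+2$ subscripts in $p(e,s,\xi)$ have images $\bar et^\lambda$, $\lambda\in\Lambda$, so they too are nonzero and distinct. Thus $p(e,s,\xi)\ne1$, and the $r+2$ subscripts in $p(e',s',\xi')$ must be the same ones in some order.

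In particular, $\bar e'=\bar et^c$ with $c\in\Lambda$, and the sets $c+s'\Lambda$ and $\Lambda$ coincide modulo $M$. As $c+s'$ is congruent to an element of $\Lambda$, we have $s'\equiv\varepsilon\pmod M$ for an integer $\varepsilon$ with $|\varepsilon|\leq L$. For $\lambda,\lambda'\in\Lambda$ we have $|c+\varepsilon\lambda-\lambda'|\leq L^2+L<M$. Therefore $c+\varepsilon\Lambda=\Lambda$ in $\Z$. Comparing diameters gives $\varepsilon=\pm1$. The first gap in $\Lambda$ has length $1$ and the last has length $2$, so $\varepsilon=1$ and $c=0$. Hence $(e',s')$ is admissible, and the two lists of subscripts agree term by term:
\begin{equation}\label{terms}
e'=e,\qquad et^{s'}=et^s,\qquad et^{(2j+1)s'+M\xi'_j}=et^{(2j+1)s+M\xi_j}.
\end{equation}

We claim that $et^a=e$ only if $a\in Mn\Z$. For $n=0$ this holds because $e$ is a nonzero Laurent polynomial. Let $n\ne0$. Since $\bar et^a=\bar e$, the integer $a$ is divisible by $M$. If $t^a\neq1$, then $e$ is a sum of full cosets of the group $\langle t^a\rangle$, which has even order and maps to $1$ in $R_1$. This gives $\bar e=0$, a contradiction, and the claim is proved. Now \eqref{terms} shows that $s'-s\in Mn\Z$, and then that $M(\xi_j'-\xi_j)\in Mn\Z$ for all $j$.
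\end{proof}

Put $\alpha(e,s)=1$ if $(e,s)$ is admissible, and $\alpha(e,s)=0$ otherwise. Let $\varphi\colon\Z^r\to\F_2$ have period $n$. We say that a class function $c\colon H_n\to\F_2$ \emph{represents} $\varphi$ if $c(1)=0$, $c(h^{-1})=c(h)$ for all $h$, and
$$c(p(e,s,\xi))=\alpha(e,s)\varphi(\xi)\qquad\text{for all }e,s,\xi.$$

\begin{lemma}\label{represent}
Every function $\varphi$ of period $n$ is represented by a class function on $H_n$.
\end{lemma}

\begin{proof}
Set $c(p(e,s,\xi))=\varphi(\xi)$ whenever $(e,s)$ is admissible, and let $c$ vanish on all other elements. By Lemma \ref{decode}, this is well defined, $c(1)=0$, and $c(p(e,s,\xi))=0$ when $(e,s)$ is not admissible. The conjugates of $p(e,s,\xi)$ are the elements $p(et^a,s,\xi)$, so $c$ is a class function. It is supported on involutions, whence $c(h^{-1})=c(h)$.
\end{proof}

We need an auxiliary group, namely $C=D_{16}\times D_8$.

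\begin{lemma}\label{aux}
The group $C$ satisfies the laws $\kappa\equiv1$ and $\nu\equiv1$. The regular wreath product $C_2\wr C$ does not satisfy $\nu\equiv1$.
\end{lemma}

\begin{proof}
The first statement holds because $C'$ has exponent $4$. The group $D_{32}$ contains a commutator of order $8$ and, by the Kaloujnine--Krasner theorem, embeds in $C_2\wr D_{16}$. Hence $\kappa$ has a nontrivial value $f$ in the subgroup $\F_2[D_{16}]\rtimes D_{16}$ of $\F_2[C]\rtimes C=C_2\wr C$. This value lies in $\F_2[D_{16}]$. If $w$ is the nontrivial commutator of $D_8$, then $f$ and $f^w$ have disjoint supports in $C$. So $[f,w]$ is a nontrivial value of $\nu$.
\end{proof}

Let $c$ be a class function on $H_n$ representing $\varphi$. Let $H_n$ act on itself by right multiplication and trivially on a group $\langle z\rangle$ of order $2$. The map $\beta_c(h,k)=z^{c(h^{-1}k)}$ is symmetric, $H_n$-invariant and trivial on the diagonal. So we can define
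$$N_c=N(H_n,\langle z\rangle,\beta_c),\qquad G(n,c)=N_c^{\,C}\rtimes(H_n\times C).$$
Here $N_c^{\,C}$ is the direct product of copies of $N_c$ indexed by $C$, the group $H_n$ acts diagonally, and $C$ permutes the factors regularly. The group $G(n,c)$ is non-abelian and soluble of derived length at most $6$. It is a finite $2$-group if $n\ne0$.

\begin{lemma}\label{realize}
The group $G(n,c)$ realizes $\varphi$.
\end{lemma}

\begin{proof}
Extend $\rho$ to $G(n,c)$ through the projection onto $H_n$. Substitute arbitrary elements of $G(n,c)$ for the variables. By Lemmas \ref{kappa} and \ref{aux} the values of $\nu$ and $\pi$ have the form
$$\nu=(b_i)_{i\in C},\qquad \pi=(b_i')_{i\in C}\cdot h,\qquad h=p(e,s,\xi)\in H_n,$$
with $b_i,b_i'\in N_c$. The elements $b_i$ depend only on $y_4,\dots,y_7$, the pair $(e,s)$ depends only on $y_1,y_2,y_3$, and $\xi_j$ is an integer representing $\rho(x_j)$.

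We have $h^2=1$ and $\beta_c(\omega,\omega h)=z^{c(h)}$ for every $\omega\in H_n$. By Lemma \ref{fourth}, $(bh)^4=z^{c(h)\ell(b)}$ for all $b\in N_c$. Applying this in each coordinate, we find that $u=(\nu\pi)^4\pi^4$ is the element of $N_c^{\,C}$ with $i$th coordinate
$$z^{c(h)\ell(b_ib_i')}\,z^{c(h)\ell(b_i')}=z^{c(h)\ell(b_i)}=z^{\alpha(e,s)\ell(b_i)\varphi(\xi)}.$$
So the required formula holds with $\rho$ reduced modulo $n$ and
$$\zeta(y)=\bigl(z^{\alpha(e,s)\ell(b_i)}\bigr)_{i\in C}.$$

By Lemma \ref{kappa} we can choose $y_1,y_2,y_3$ so that $(e,s)$ is admissible. Applying $\ell$ in each coordinate and factoring out $H_n$ gives an epimorphism $G(n,c)\to C_2\wr C$. By Lemma \ref{aux} we can therefore choose $y_4,\dots,y_7$ so that $\ell(b_i)=1$ for some $i$. Then $\zeta(y)\ne1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $m$ be the given period of $\varphi$, and let $c$ be the class function on $H_m$ constructed in Lemma \ref{represent}. Put $G_\varphi=G(m,c)$. All steps of the construction are effective, and $G_\varphi$ realizes $\varphi$ by Lemma \ref{realize}.

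Suppose that $\varphi=\varphi_1+\varphi_2$. If $\varphi_1$ is dyadic, let $n$ be a power of $2$ which is divisible by $m$ and is a period of $\varphi_1$. Otherwise let $n=0$. Let $q\colon H_n\to H_m$ be the natural epimorphism. The map $R_n\to R_m$ does not affect admissibility, so the class function $c_0=c\circ q$ on $H_n$ represents $\varphi$. Choose a class function $c_1$ on $H_n$ representing $\varphi_1$. Then $c_2=c_0+c_1$ represents $\varphi_2$. For $i=1,2$ the group $G_i=G(n,c_i)$ realizes $\varphi_i$, and it is finite if $\varphi_1$ is dyadic.

Let $\langle z_1\rangle\times\langle z_2\rangle$ be a four-group on which $H_n$ acts trivially, and put
$$\tilde\beta(h,k)=z_1^{c_1(h^{-1}k)}z_2^{c_2(h^{-1}k)},\qquad
\tilde N=N(H_n,\langle z_1\rangle\times\langle z_2\rangle,\tilde\beta).$$
Form $\tilde G=\tilde N^C\rtimes(H_n\times C)$ as before. Sending $(z_1,z_2)$ to $(z,1)$, $(1,z)$ and $(z,z)$, we obtain epimorphisms of $\tilde G$ onto $G_1$, $G_2$ and $G(n,c_0)$, respectively. The kernels of the first two are $\langle z_2\rangle^C$ and $\langle z_1\rangle^C$, so $\tilde G$ embeds in $G_1\times G_2$. Finally, $q$ and the map $a_h\mapsto a_{q(h)}$, $z\mapsto z$ induce an epimorphism $G(n,c_0)\to G(m,c)$. Thus $G_\varphi$ is a section of $G_1\times G_2$.
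\end{proof}

\section{Proofs of the main results}

For a homomorphism $\sigma\colon\Z^d\to\Z^r$ with matrix $(\sigma_{ji})$, let $u_\sigma$ be the word obtained from $u$ by the substitution
$$x_j\mapsto x_1^{\sigma_{j1}}\cdots x_d^{\sigma_{jd}}\qquad(j=1,\dots,r).$$
We will use two observations, in which $\tau$ is another homomorphism $\Z^d\to\Z^r$.

\begin{enumerate}
\item[(I)] Let $G$ realize $\varphi$. Then $G$ satisfies $u_\sigma\equiv u_\tau$ if and only if $\varphi\circ\sigma=\varphi\circ\tau$, and $G$ satisfies $u_\sigma\equiv1$ if and only if $\varphi\circ\sigma=0$.
\item[(II)] Let $G$ be any group. Fix $g\in G$ and $y\in G^7$, and put
$$\Phi(\xi)=u(g^{\xi_1},\dots,g^{\xi_r};y)\qquad(\xi\in\Z^r).$$
If $G$ satisfies $u_\sigma\equiv u_\tau$, then $\Phi\circ\sigma=\Phi\circ\tau$. If $G$ satisfies $u_\sigma\equiv1$, then $\Phi\circ\sigma=1$.
\end{enumerate}
The first is immediate from the definition of realization. The second is obtained by substituting powers of $g$ for $x_1,\dots,x_d$.

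\begin{proof}[Proof of Theorem \ref{same}]
Take $r=2$. Let $\mathfrak W$ be the variety of soluble groups of derived length at most $6$ satisfying the laws
$$u(x_1,x_2;y)\equiv u(x_1,x_2^2;y)\equiv u(x_1,x_1x_2^2;y).$$
Define $\A$ and $\B$ within $\mathfrak W$ by one further law each:
$$\A\colon\ u(x_1,1;y)\equiv1,\qquad\qquad \B\colon\ u(x_1,x_1^{-1};y)\equiv1.$$

Let $G\in\mathfrak W$, and define $\Phi$ as in (II). Then
$$\Phi(1,k)=\Phi(1,2k)=\Phi(1,2k+1)$$
for every integer $k$. By induction, $\Phi(1,k)=\Phi(1,0)$ for all $k\geq0$. If $g$ has finite order, then $g^{-1}=g^k$ for some $k\geq0$, and so
$$u(g,g^{-1};y)=u(g,1;y).$$
Hence a periodic group belongs to $\A$ if and only if it belongs to $\B$.

Let $\varphi$ be the characteristic function of the set of pairs $(v,w)\in\Z^2$ with $v$ odd. It has period $2$. Let $\varphi_2$ be the characteristic function of the set of pairs with $v$ odd and $w/v$ a non-negative integer, and put $\varphi_1=\varphi+\varphi_2$. For odd $v$, if one of the numbers $w/v$, $2w/v$, $2w/v+1$ is a non-negative integer, then so are the other two. Therefore
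$$\varphi_i(v,w)=\varphi_i(v,2w)=\varphi_i(v,v+2w)\qquad(i=1,2).$$
Moreover, $\varphi_1(v,0)=0$ and $\varphi_2(v,-v)=0$ for all $v$. By (I), the groups $G_1$ and $G_2$ given by Proposition \ref{main} belong to $\A$ and $\B$, respectively. Thus $G_\varphi\in\A\vee\B$. On the other hand, $\varphi(1,0)=\varphi(1,-1)=1$. By (I) again, $G_\varphi$ belongs to neither $\A$ nor $\B$.
\end{proof}

For the next proof we recall the notion of a \emph{register machine}. It has $k$ registers, each holding a non-negative integer, and finitely many instructions, labelled by distinct non-negative integers. The instruction with label $s$ has one of the following forms.
\begin{itemize}
\item Add $1$ to register $i$ and go to $s'$.
\item If register $i$ is nonzero, subtract $1$ from it and go to $s'$; otherwise go to $s''$.
\end{itemize}
The machine halts when it reaches a label carrying no instruction. Every partial recursive function is computed by such a machine \cite[Chapter 11]{minsky}. We also need the existence of disjoint recursively enumerable sets $X,Y$ of non-negative integers which are \emph{recursively inseparable}: no recursive set contains one of them and is disjoint from the other \cite[\S7.7]{rogers}.

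\begin{proof}[Proof of Theorem \ref{undec}]
Fix such sets $X$ and $Y$. Choose a register machine with two distinct halting labels $s_X$ and $s_Y$ which, when started at label $0$ with register contents $(n,0,\dots,0)$, behaves as follows. It reaches $s_X$ if and only if $n\in X$. It reaches $s_Y$ if and only if $n\in Y$, and in that case the first register finally holds $n$. The last condition is arranged by keeping a copy of the input in a spare register.

A \emph{configuration} is a tuple $\gamma=(s,b,a_1,\dots,a_k)$ of non-negative integers. Here $s$ is the current label, the $a_i$ are the register contents, and $b$ is a clock. We write $\gamma\to\gamma'$ if $\gamma'$ is obtained from $\gamma$ by executing instruction $s$ and adding $1$ to the clock. Every configuration has at most one successor and finitely many immediate predecessors. The \emph{initial} configurations are $\iota_n=(0,0,n,0,\dots,0)$.

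Take $r=k+3$. Call a vector $\xi\in\Z^r$ \emph{regular} if its first coordinate is odd and all its coordinates are nonzero. The \emph{configuration of} a regular vector is the tuple of $2$-adic valuations of its last $k+2$ coordinates. For example, $\gamma=(s,b,a_1,\dots,a_k)$ is the configuration of
$$\hat\gamma=(1,2^s,2^b,2^{a_1},\dots,2^{a_k}).$$
For a finite set $\Gamma$ of configurations, let $\varphi_\Gamma$ be the characteristic function of the set of regular vectors whose configuration lies in $\Gamma$. This function is dyadic: it has period $2^l$ whenever $l$ exceeds all entries of the members of $\Gamma$.

With each instruction of the first form, and with each of the two branches of an instruction of the second form, we associate a pair of endomorphisms $\sigma,\tau$ of $\Z^r$. Suppose that the step leads from label $s$ to label $s^*$ and concerns register $i$. For $\eta=(v,v',w_0,w_1,\dots,w_k)$ put
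\begin{align*}
\sigma(\eta)&=(v,\ 2^{s}(v+2v'),\ w_0,\ w_1,\dots,w_{i-1},\ f,\ w_{i+1},\dots,w_k),\\
\tau(\eta)&=(v,\ 2^{s^*}(v+2v'),\ 2w_0,\ w_1,\dots,w_{i-1},\ f^*,\ w_{i+1},\dots,w_k),
\end{align*}
where
$$(f,f^*)=
\begin{cases}
(w_i,\ 2w_i)&\text{for adding }1,\\
(2w_i,\ w_i)&\text{for subtracting }1,\\
(v+2w_i,\ v+2w_i)&\text{for the branch where the register is }0.
\end{cases}$$
These finitely many pairs have the following properties.
\begin{enumerate}
\item[(a)] The vector $\sigma(\eta)$ is regular if and only if $\tau(\eta)$ is. In that case their configurations $\gamma$ and $\gamma'$ satisfy $\gamma\to\gamma'$.
\item[(b)] If $\gamma\to\gamma'$, then $\sigma(\eta)=\hat\gamma$ and $\tau(\eta)=\hat\gamma'$ for one of the pairs $(\sigma,\tau)$ and some $\eta$.
\end{enumerate}
Property (a) holds because $v+2v'$ and $v+2w_i$ are odd when $v$ is odd. For (b), take $v=1$, $v'=0$, $w_0=2^b$ and $w_j=2^{a_j}$ for $1\leq j\leq k$, $j\ne i$. In the three cases take $w_i=2^{a_i}$, $2^{a_i-1}$ and $0$, respectively.

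Define also homomorphisms $\mu\colon\Z^r\to\Z^r$ and $\lambda\colon\Z^2\to\Z^r$ by
\begin{align*}
\mu(\eta)&=(v,\ 2^{s_X}(v+2v'),\ w_0,\ w_1,\dots,w_k),\\
\lambda(v,w)&=(v,v,v,w,v,\dots,v).
\end{align*}
The configuration of any regular vector in the image of $\mu$ has label $s_X$, and this image contains $\hat\gamma$ for every $\gamma$ with label $s_X$. Likewise, the configuration of any regular vector in the image of $\lambda$ is initial, and this image contains every $\hat\iota_n$.

Within the variety of soluble groups of derived length at most $6$, define $\A$ by the law $u_\mu\equiv1$ together with the laws $u_\sigma\equiv u_\tau$ for all the above pairs. Within the same variety define $\B$ by the law $u_\lambda\equiv1$. For each $n$ let $E_n$ be the group $G_\varphi$ of Proposition \ref{main}, where $\varphi=\varphi_{\{\iota_n\}}$ is taken with period $2^{n+1}$. The multiplication table of $E_n$ is computable from $n$.

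Suppose that $n\in X$. Write $\hat\iota_n=(\xi_1,\dots,\xi_r)$, and consider the law
\begin{equation}\label{law}
u(x^{\xi_1},\dots,x^{\xi_r};y)\equiv1.
\end{equation}
The computation starting from $\iota_n$ ends in a configuration $\theta$ with label $s_X$. By (b) and (II), in any group from $\A$ we have $\Phi(\hat\iota_n)=\Phi(\hat\theta)=1$ for all $g$ and $y$. So \eqref{law} holds in $\A$. It holds in $\B$ because $\hat\iota_n$ lies in the image of $\lambda$. By (I), it fails in $E_n$. Hence $E_n\notin\A\vee\B$.

Suppose now that $n\in Y$. Let $\theta$ be the last configuration of the computation starting from $\iota_n$. Let $\Gamma$ consist of $\theta$ and all configurations from which $\theta$ is reached. The length of a computation ending in $\theta$ is bounded by the clock of $\theta$, so $\Gamma$ is finite. Since successors are unique and $\theta$ has none, whenever $\gamma\to\gamma'$ we have $\gamma\in\Gamma$ if and only if $\gamma'\in\Gamma$. No member of $\Gamma$ has label $s_X$. The only initial configuration in $\Gamma$ is $\iota_n$, because the input of a computation that reaches $s_Y$ can be read from the first register.

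Put $\varphi_1=\varphi_\Gamma$ and $\varphi_2=\varphi_{\Gamma\setminus\{\iota_n\}}$. These functions are dyadic and their sum is $\varphi_{\{\iota_n\}}$. By (a) and the preceding paragraph, $\varphi_1\circ\sigma=\varphi_1\circ\tau$ for all our pairs, $\varphi_1\circ\mu=0$ and $\varphi_2\circ\lambda=0$. Proposition \ref{main} and (I) now give finite groups $G_1\in\A$ and $G_2\in\B$ such that $E_n$ is a section of $G_1\times G_2$. Hence $E_n\in\A_\fin\vee\B_\fin$.

Thus, for a class $\mathcal C$ as in the statement, the set $\{n: E_n\in\mathcal C\}$ contains $Y$ and is disjoint from $X$. This set is not recursive, and so membership in $\mathcal C$ is undecidable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
Let $G=F/K$ be a finite group in $\A\vee\B$, where $F$ is free of finite rank. Let $A$ and $B$ be the verbal subgroups of $F$ corresponding to $\A$ and $\B$, so that $A\cap B\leq K$. Put $A_0=A\cap K$. Then $A\cap A_0B=A_0(A\cap B)=A_0$. Hence the finite group $A/A_0$ embeds in $F/A_0B$, which is a finitely generated group in $\B$.

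By residual finiteness, $F$ has a normal subgroup $M_2\geq A_0B$ of finite index such that $M_2\cap A=A_0$. The normal subgroup $M_1=A(M_2\cap K)$ also has finite index, and
$$M_1\cap M_2=(A\cap M_2)(M_2\cap K)\leq K.$$
Therefore $G$ is a section of the direct product of the finite groups $F/M_1\in\A$ and $F/M_2\in\B$.
\end{proof}

\end{document}
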